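\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\big|^{\rm n.t.}_{\partial\Omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The BMO-Dirichlet problem in rough domains]
{The BMO-Dirichlet problem for elliptic systems in rough domains: a sharp criterion and counterexamples}
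\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a homogeneous, second order, weakly elliptic system with constant complex coefficients. We prove that the BMO-Dirichlet problem for $L$, with solutions subject to a Carleson measure condition, is well-posed in all Ahlfors regular domains whose unit normal has sufficiently small BMO norm if and only if $L$ satisfies the Shapiro--Lopatinski\u{\i} condition in every direction. This covers all Legendre--Hadamard systems, and no distinguished coefficient tensor is needed. We also obtain a Fatou theorem, VMO regularity and the Agmon--Miranda maximum principle.

We then show that the flatness of the domain cannot be dispensed with. In every dimension $n\ge2$, uniqueness fails above a Lipschitz graph for a strongly elliptic scalar operator. For $n\geq4$ it fails for a real, strongly elliptic Lam\'e system. The latter also violates the Agmon--Miranda maximum principle in a bounded Lipschitz domain in $\R^4$.
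\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

By the work of C.~Fefferman \cite{Fe} and of Fabes, Johnson and Neri \cite{FJN}, the harmonic functions $u$ in $\R^n_+$ for which $|\nabla u|^2x_n\,dx$ is a Carleson measure are exactly the Poisson integrals of BMO functions. Martell, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite[Theorem~1.1]{MMMM} showed that the corresponding Dirichlet problem in $\R^n_+$ remains well-posed when the Laplacian is replaced by any Legendre--Hadamard system with constant complex coefficients. Here we ask how much of the ellipticity, and how much of the geometry, that theorem really needs.

We first describe the systems. Fix $n\geq2$ and $M\ge1$, and put $d:=n-1$. Let
\begin{equation}\label{L}
L=\sum_{r,s=1}^nA_{rs}\partial_r\partial_s,\qquad L(\xi):=\sum_{r,s=1}^nA_{rs}\xi_r\xi_s,\qquad A_{rs}\in\C^{M\times M}.
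\end{equation}
We always assume that $L$ is \emph{weakly elliptic}, that is, $\det L(\xi)\neq0$ for $\xi\in\R^n\setminus\{0\}$. For orthonormal $\omega,\xi\in\R^n$ set
\begin{equation}\label{mean}
\MM_L(\omega,\xi):=\frac1{2\pi}\int_0^{2\pi}L(\xi\cos\theta+\omega\sin\theta)^{-1}\,d\theta .
\end{equation}
Call $\omega\in S^{n-1}$ \emph{admissible} for $L$ if $\MM_L(\omega,\xi)$ is invertible for every unit vector $\xi\perp\omega$. This is the integral form of the classical Shapiro--Lopatinski\u{\i} condition \cite{Lo} for the Dirichlet problem in the half-space $H_\omega:=\{x:\,x\cdot\omega<0\}$. Under the Legendre--Hadamard condition
\begin{equation}\label{LH}
{\rm Re}\,\big[L(\xi)\eta\cdot\overline\eta\,\big]\geq c|\xi|^2|\eta|^2,\qquad\xi\in\R^n,\ \eta\in\C^M,
\end{equation}
with $c>0$, the integrand in \eqref{mean} has positive definite Hermitian part. Hence every direction is admissible.

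We next describe the domains. For an open set $\Omega\subset\R^n$ with nonempty boundary write
\[
\sigma:=\mathcal H^{d}\lfloor\partial\Omega,\qquad \Delta(z,r):=B(z,r)\cap\partial\Omega,\qquad \rho(x):=\dist(x,\partial\Omega).
\]
Given $\Lambda\ge1$, we call $\Omega$ \emph{$\Lambda$-regular} if $\Lambda^{-1}r^d\le\sigma(\Delta(z,r))\le\Lambda r^d$ for all $z\in\partial\Omega$ and $r>0$, and if $\nabla\mathbf 1_\Omega=-\nu\sigma$ in the sense of distributions, where $|\nu|=1$ $\sigma$-a.e. Thus $\nu$ is the outward unit normal. For $f$ defined on $\partial\Omega$ and $u$ defined in $\Omega$ let
\begin{align*}
\osc(f;r)&:=\sup_{z\in\partial\Omega,\ s\le r}\ \fint_{\Delta(z,s)}|f-f_{\Delta(z,s)}|\,d\sigma,\\
\|u\|_{**,r}&:=\sup_{z\in\partial\Omega,\ s\le r}\Big(s^{-d}\int_{B(z,s)\cap\Omega}|\nabla u|^2\rho\,dx\Big)^{1/2},
\end{align*}
where $f_{\Delta(z,s)}$ is the average of $f$. The suprema over $r>0$ are denoted by $\|f\|_{\BMO}$ and $\|u\|_{**}$. A function $f\in\BMO$ belongs to $\VMO$ if $\osc(f;r)\to0$ as $r\to0^+$.

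Let $\DD(\Lambda,\delta)$ be the class of $\Lambda$-regular domains with $\|\nu\|_{\BMO}\leq\delta$. These are Semmes' chord-arc domains with small constant \cite{Se}, also called $\delta$-AR domains \cite{M5,GHA}. They include the upper graphs of Lipschitz functions whose gradients are small in BMO, but their boundaries may spiral and need not be graphs even locally. For a compact set $\Sigma\subseteq S^{n-1}$, let $\DD(\Lambda,\delta,\Sigma)$ consist of those $\Omega\in\DD(\Lambda,\delta)$ for which $\dist(\nu,\Sigma)\le\delta$ a.e. This is no restriction when $\Sigma=S^{n-1}$.

Nontangential traces are limits within $\Gamma_\kappa(x):=\{y\in\Omega:|x-y|<(1+\kappa)\rho(y)\}$, for every $\kappa>0$. The BMO-Dirichlet problem with datum $f\in\BMO(\partial\Omega,\C^M)$ is
\begin{equation}\label{BVP}
\left\{\begin{array}{l}
u\in\mathscr C^\infty(\Omega,\C^M),\qquad Lu=0\ \text{ in }\Omega,\\[3pt]
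\|u\|_{**}<\infty,\\[3pt]
u\nt=f\quad\sigma\text{-a.e. on }\partial\Omega.
\end{array}\right.
\end{equation}

\begin{theorem}\label{main}
Let $L$ be a weakly elliptic system and let $\Sigma\subseteq S^{n-1}$ be compact and nonempty. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\omega\in\Sigma$ is admissible for $L$.
\item[(b)] For every $\omega\in\Sigma$, problem \eqref{BVP} in $H_\omega$ with $f=0$ has only the zero solution.
\item[(c)] For every $\Lambda\geq1$ there is $\delta>0$ such that \eqref{BVP} has a unique solution for every $\Omega\in\DD(\Lambda,\delta,\Sigma)$ and every $f\in\BMO(\partial\Omega,\C^M)$.
\end{enumerate}
When they hold, one can choose $\delta$ and $C$, depending only on $n,L,\Lambda,\Sigma$, so that the solution $u$ has the following properties.
\begin{enumerate}
\item[(i)] Up to a constant, $u=\sum_{j<k}\QQ^L_{jk}g_{jk}$, where $\QQ^L_{jk}$ are the layer potentials \eqref{Qdef} and $\|g_{jk}\|_{\BMO}\le C\|f\|_{\BMO}$.
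\item[(ii)] $C^{-1}\|f\|_{\BMO}\leq\|u\|_{**}\leq C\|f\|_{\BMO}$.
\item[(iii)] $f\in\VMO$ if and only if $\|u\|_{**,r}\to0$ as $r\to0^+$.
\item[(iv)] If $f$ is bounded, then $\|u\|_{L^\infty(\Omega)}\le C\|f\|_{L^\infty(\partial\Omega)}$.
\end{enumerate}
In particular, if $L$ satisfies \eqref{LH}, the BMO- and VMO-Dirichlet problems are well-posed in every $\Omega\in\DD(\Lambda,\delta)$, for some $\delta=\delta(n,L,\Lambda)>0$.
\end{theorem}

For $\Omega=\R^n_+$ and $\Sigma=\{-e_n\}$ this gives the well-posedness, the two-sided estimate and the VMO regularity of \cite[Theorem~1.1]{MMMM}, with \eqref{LH} replaced by a necessary and sufficient condition. One ingredient of the proof is a Fatou theorem, which does not require admissibility.

\begin{theorem}\label{fatou}
For each $\Lambda\ge1$ there is $\delta=\delta(n,\Lambda)>0$ with the following property. Let $L$ be weakly elliptic, let $\Omega\in\DD(\Lambda,\delta)$, and suppose $Lu=0$ in $\Omega$ and $\|u\|_{**}<\infty$. Then $f:=u\nt$ exists $\sigma$-a.e. and, with $C=C(n,L,\Lambda)$,
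\begin{equation}\label{fatou-est}
\osc(f;r)\le C\|u\|_{**,Cr}\quad(r>0),\qquad
\|u\|_{L^\infty(\Omega)}\le\|f\|_{L^\infty(\partial\Omega)}+C\|u\|_{**}.
\end{equation}
\end{theorem}

For the Laplacian, the BMO-Dirichlet problem can be solved in Lipschitz domains with no restriction on the Lipschitz constant \cite{FN}. One would therefore most like to have \cite[Theorem~1.1]{MMMM} above \emph{every} Lipschitz graph. This is false in every dimension, even for scalar operators.

\begin{theorem}\label{weld}
There are a Lipschitz function $h:\R\to\R$ and a number $b_0>0$ with the following property. Let $n\geq2$ and $b\geq b_0$, and set
\[
L:=\Delta+ib\,\partial_1\partial_n,\qquad\Omega:=\{x\in\R^n:\,x_n>h(x_1)\}.
\]
Then $L$ satisfies \eqref{LH}, but there is a bounded function $u\not\equiv0$, continuous on $\overline\Omega$, such that $Lu=0$ in $\Omega$, $\|u\|_{**}<\infty$, and $u=0$ everywhere on $\partial\Omega$.
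\end{theorem}

A dilation in $x_n$ preserves \eqref{LH} and makes the Lipschitz constant as small as we please. So the threshold $\delta$ in Theorem~\ref{main} must depend on $L$. In dimensions $n\geq4$, real symmetric coefficients do not restore uniqueness.

\begin{theorem}\label{lame}
Let $n\geq4$. Let $L=\mu\Delta+(\lambda+\mu)\nabla\dv$ be the Lam\'e system with $\mu=3\pi+3$ and $\lambda+2\mu=1$, which satisfies \eqref{LH}, and let
\[
\Omega:=\big\{x\in\R^n:\,x_n>-(x_1^2+x_2^2+x_3^2)^{1/2}\big\}.
\]
Then \eqref{BVP} with $f=0$ has a bounded nonzero solution. Moreover, if $n=4$ and $O:=\Omega\cap B(0,1)$, there is no constant $C$ such that $\sup_O|v|\le C\sup_{\partial O}|v|$ for all null-solutions $v\in\mathscr C^0(\overline O)\cap W^{1,2}(O)$ of $L$.
\end{theorem}

We now discuss earlier work. The half-space theory under \eqref{LH} is surveyed in \cite{Survey}, and Cao \cite{Cao} has extended it to CMO data. The results closest to Theorem~\ref{main} are those obtained by layer potentials in flat domains, by Hofmann, M.~Mitrea and Taylor \cite{HMT} and in the monographs \cite{M5,GHA}. See also \cite{MMM19} for VMO data above Lipschitz graphs, and \cite{AMMM} for the polylaplacian. The method of \cite{M5,GHA} inverts a double layer whose principal value is small on flat boundaries. It requires $L$ to have a \emph{distinguished coefficient tensor}, and we make no claim of novelty for the systems it covers. For $n\ge3$ this requirement does not follow from \eqref{LH}; see Remark~\ref{dist}. Results for systems above graphs with small Lipschitz constant can also be obtained by flattening the boundary, as in \cite{DHM}, but that method does not apply to the domains considered here.

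Our construction uses no double layer. It rests on the observation that \eqref{mean} depends only on the plane spanned by $\omega$ and $\xi$. Its inverse can therefore be approximated by polynomials in the coordinates of $\omega\wedge\xi$, and these coordinates are the symbols of singular integrals that act on $\BMO(\partial\Omega)$. We argue by compactness, so we obtain no explicit value of $\delta$.

Theorem~\ref{weld} should be compared with Barton's positive result \cite{Ba} for almost real coefficients in planar Lipschitz domains. Its proof uses a conformal welding constructed by Bishop \cite{Bi}. As for Theorem~\ref{lame}, Dahlberg and Kenig \cite{DK} proved the maximum principle for elastostatics in three-dimensional Lipschitz domains, and Shen \cite{Sh} proved $L^p$ solvability for real symmetric systems in higher dimensions for a bounded range of $p$. Conical counterexamples go back to Maz'ya, Nazarov and Plamenevski\u{\i} \cite{MNP} for complex equations, and Pipher and Verchota \cite{PV} showed that the maximum principle fails for $\Delta^2$ when $n\geq4$. We know of no earlier example for a real symmetric second order system. Our Lam\'e moduli have negative bulk modulus, and we do not settle the question in the physical range.

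Section~\ref{S2} collects geometric and singular integral tools. Existence is proved in \S\ref{S3}, and the Fatou theorem and uniqueness in \S\ref{S4}. The proofs of Theorems~\ref{main}, \ref{weld} and \ref{lame} are completed in \S\ref{S5}.

\section{Background and preliminary results}\label{S2}

We write $x=(x',x_n)$ and $B'_r:=\{x'\in\R^d:|x'|<r\}$. The projection of $F\subset\R^n$ on $\R^d$ is denoted by $F'$. Null-solutions of a weakly elliptic system satisfy the interior estimates
\[
|\nabla^ku(x)|^2\le C_kr^{-2k}\fint_{B(x,r)}|u|^2\,dy.
\]
The system has an even fundamental solution $E=E^L$, smooth away from $0$, whose gradient is homogeneous of degree $-d$ and satisfies $\widehat{\partial_kE}(\xi)=-i\xi_kL(\xi)^{-1}$. See \cite[Chapter~11]{DM} for these facts. The substitution $\tau=|\xi|\tan\theta$ gives
\begin{equation}\label{tau}
\frac1{2\pi}\int_\R L(\xi+\tau\omega)^{-1}d\tau=\frac1{2|\xi|}\,\MM_L\Big(\omega,\frac{\xi}{|\xi|}\Big),\qquad 0\ne\xi\perp\omega .
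\end{equation}

We use the John--Nirenberg inequality on $\partial\Omega$, and also the John--Str\"omberg lemma (see \cite[Chapter~III]{ST}) in its local form. It states that there are $\eta_0,C>0$, depending only on $n,\Lambda$, with the following property. If $f$ is measurable and every surface ball $\Delta'$ of radius at most $Cr$ carries a constant $c$ with
\begin{equation}\label{JS}
\sigma(\{x\in\Delta':|f(x)-c|>\lambda\})\le\eta_0\,\sigma(\Delta'),
\end{equation}
then $\osc(f;r)\le C\lambda$.

\begin{lemma}\label{compact}
Let $\Omega_m$ be $\Lambda$-regular domains with $0\in\partial\Omega_m$, and let $\omega\in S^{n-1}$. Assume that $\int_{B(0,R)}|\nu_m-\omega|\,d\sigma_m\to0$ for every $R>0$. Then $\sigma_m$ converges weakly to Lebesgue measure on $\omega^\perp$. For large $m$, a given compact subset of $H_\omega$ lies in $\Omega_m$, and a given compact subset of $H_{-\omega}$ is disjoint from $\overline{\Omega_m}$.
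\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\sigma_m\rightharpoonup\sigma_\infty$ and, by compactness in BV, $\mathbf 1_{\Omega_m}\to\mathbf 1_G$ in $L^1_{\rm loc}$. Then $\nabla\mathbf 1_G=-\omega\sigma_\infty$. By lower Ahlfors regularity, the support of $\sigma_\infty$ contains every accumulation point of a sequence $z_m\in\partial\Omega_m$, and in particular the origin. So $\mathbf 1_G$ is a nonincreasing function of $x\cdot\omega$ with a jump at $0$. Hence $G=H_\omega$ a.e., and $\sigma_\infty$ is as claimed. A closed ball disjoint from $\omega^\perp$ eventually misses $\partial\Omega_m$, and the $L^1_{\rm loc}$ convergence determines on which side it lies.
\end{proof}

The next lemma is a version of Semmes' decomposition \cite{Se}; see also \cite{HMT,M5}. We prove it in the form that we need.

\begin{lemma}\label{semmes}
Given $\Lambda\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. Suppose $\Omega\in\DD(\Lambda,\delta)$, $0\in\partial\Omega$, and $\fint_{\Delta(0,r)}|\nu+e_n|\,d\sigma\le\delta$. Then there are a Lipschitz function $a:\R^d\to\R$ and a Borel set $F\subset\Delta(0,r)$ contained in its graph such that, with $D:=\{x_n>a(x')\}$,
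\begin{enumerate}
\item $\|\nabla a\|_\infty\le\eps$, $|a(0)|\le\eps r$, and $|\nu+e_n|\le\eps$ a.e. on $F$;
\item $D\cap B(0,r)\subset\Omega\cap B(0,r)\subset\{x_n>-\eps r\}$;
\item $\sigma(\Delta(0,r)\setminus F)+|B'_r\setminus F'|\le\eps r^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1/4)$. Lemma~\ref{compact}, scaling and an argument by contradiction give $\eta'\in(0,\eta)$ with the following property. If $\Omega\in\DD(\Lambda,\eta')$, $x\in\partial\Omega$ and
\begin{equation}\label{good}
\fint_{\Delta(x,s)}|\nu+e_n|\,d\sigma\le\eta',
\end{equation}
then $\sigma(\Delta(x,s))\ge(1-\eta)|B'_s|$, and a point $y\in B(x,s)$ lies in $\Omega$ if $y_n-x_n>\eta s$ and outside $\overline\Omega$ if $y_n-x_n<-\eta s$. We take $\delta\le\eta'$, so that this applies with $(x,s)=(0,r)$.

Let $F$ be the set of $x\in\Delta(0,r)$ that satisfy \eqref{good} for all $s\le4r$. Then $|\nu+e_n|\le\eta$ a.e. on $F$. The average of $|\nu+e_n|$ over $\Delta(0,5r)$ is at most $C\delta$. For small $\delta$, the weak type estimate for the maximal function thus gives $\sigma(\Delta(0,r)\setminus F)\le C\delta r^d/\eta'\le\eta r^d$. Define
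\[
a(y'):=\inf_{x\in F}\big(x_n+4\eta|y'-x'|\big),
\]
which is $4\eta$-Lipschitz. If $y\in D\cap B(0,r)$, then $y_n-x_n>4\eta|y'-x'|$ for some $x\in F$, and so $y_n-x_n>2\eta|y-x|$. Using \eqref{good} with $s=2|y-x|$ we get $y\in\Omega$.

Consequently $\Delta(0,r)$ lies on or below the graph. Since $a(x')\le x_n$ for $x\in F$, the set $F$ lies on the graph. Also $0\le a(0)\le5\eta r$. Finally,
\[
|F'|\ge(1+16\eta^2)^{-1/2}\sigma(F)\ge|B'_r|-C\eta r^d .
\]
It remains to choose $\eta$ small in terms of $\eps$.
\end{proof}

If $\Omega\in\DD(\Lambda,\delta)$, then on each surface ball $\nu$ is within $2\delta$, in the mean, of a fixed unit vector. So Lemma~\ref{semmes} applies to every surface ball after a rigid motion. In particular, for $\delta$ small in terms of $n$ and $\Lambda$, the boundary $\partial\Omega$ has big pieces of Lipschitz graphs with uniform constants. We always take $\delta$ this small.

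\begin{corollary}\label{seq}
Let $\Omega_m\in\DD(\Lambda,\delta_m,\Sigma)$, where $\delta_m\to0$ and $0\in\partial\Omega_m$. Along a subsequence, the hypothesis of Lemma~\ref{compact} holds for some $\omega\in\Sigma$. Moreover, in orthonormal coordinates in which $\omega=-e_n$, there are Lipschitz functions $a_m$ and bounded Borel sets $F_m\subset\partial\Omega_m\cap{\rm graph}(a_m)$ such that, for each $R>0$,
\[
|a_m(0)|+\|\nabla a_m\|_\infty+\|\nu_m-\omega\|_{L^\infty(F_m)}+\sigma_m(B(0,R)\setminus F_m)+|B'_R\setminus F'_m|\to0,
\]
and $D_m:=\{x_n>a_m(x')\}$ satisfies $D_m\cap B(0,R)\subset\Omega_m$ for large $m$.
\end{corollary}

\begin{proof}
Let $\omega$ be a subsequential limit of the averages of $\nu_m$ over $B(0,1)\cap\partial\Omega_m$. Since $\delta_m\to0$, the first assertion follows. For each $k\ge2$ apply Lemma~\ref{semmes} with $r=k$, $\eps=k^{-n}$, and $m=m(k)$ sufficiently large.
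\end{proof}

By a \emph{kernel} we mean a smooth odd function $k$ on $\R^n\setminus\{0\}$ which is homogeneous of degree $-d$. We use the following known results; see \cite{CMM,Dav} for the $L^p$ bound, \cite[\S3]{HMT} for the nontangential estimate and the jump formula, and \cite{HMMM} for the square function estimate.

\begin{theorem}\label{SIO}
Let $\Omega$ be $\Lambda$-regular and suppose $\partial\Omega$ has big pieces of Lipschitz graphs. Let $k$ be a kernel, $1<p<\infty$ and $g\in L^p(\partial\Omega)$, and set $\mathcal Kg(x):=\int k(x-y)g(y)\,d\sigma(y)$ for $x\in\Omega$. Then the corresponding principal value $Kg$ exists a.e. on $\partial\Omega$, and
\begin{gather*}
\|Kg\|_{L^p}+\Big\|\sup_{\Gamma_\kappa(\cdot)}|\mathcal Kg|\Big\|_{L^p}\le C\|g\|_{L^p},\qquad
\mathcal Kg\nt=\frac1{2i}\,\widehat k(\nu)g+Kg\quad\text{a.e.},\\
\int_\Omega|\nabla\mathcal Kg|^2\rho\,dx\le C\|g\|_{L^2}^2\quad\text{if }p=2.
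\end{gather*}
The constants depend only on $n,p,\kappa$, the geometric constants, and finitely many derivatives of $k$ on $S^{n-1}$.
\end{theorem}

For $k=\partial_jE$ the jump term is $-\frac12\nu_jL(\nu)^{-1}g$, so tangential derivatives have no jump. On a Lipschitz graph, truncating by $|x-y|$ or by $|x'-y'|$ gives the same principal value a.e. For a Lipschitz function $a$ on $\R^d$ write
\[
K_aG(x'):={\rm p.v.}\int_{\R^d}k\big(x'-y',a(x')-a(y')\big)G(y')\,dy'.
\]

\begin{lemma}\label{pert}
If $\|\nabla a\|_\infty\le1$, then $\|K_a-K_0\|_{L^2\to L^2}\le C\|\nabla a\|_\infty$.
\end{lemma}

\begin{proof}
Let $\eps:=\|\nabla a\|_\infty>0$, and let $\chi\in\mathscr C_c^\infty(\R)$ be even and equal to $1$ on $[-1,1]$. Then $\eps^{-1}(K_a-K_0)$ is the operator associated with the $1$-Lipschitz function $a/\eps$ and the kernel $\eps^{-1}\big(k(z',\eps z_n)-k(z',0)\big)\chi(z_n/|z'|)$. Each derivative of this kernel is bounded on $S^{n-1}$ uniformly in $\eps$. Apply Theorem~\ref{SIO}.
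\end{proof}

\section{The existence statements in Theorem~\ref{main}}\label{S3}

Let $\Omega\in\DD(\Lambda,\delta)$ and fix $z_0\in\partial\Omega$. For $1\le j<k\le n$ put
\[
q(x,y):=\nu_j(y)(\partial_kE^L)(x-y)-\nu_k(y)(\partial_jE^L)(x-y).
\]
For $g\in L^2_{\rm loc}(\partial\Omega)$ with $\int|g(y)|(1+|y|)^{-n}d\sigma(y)<\infty$, define
\begin{equation}\label{Qdef}
\QQ^L_{jk}g(x):=\int_{\partial\Omega}\big[q(x,y)-q(z_0,y)\mathbf 1_{|y-z_0|>2}\big]g(y)\,d\sigma(y),\qquad x\in\Omega.
\end{equation}
This is a null-solution of $L$. By Theorem~\ref{SIO}, its nontangential trace is the corresponding principal value integral, which we denote by $Q^L_{jk}g$. Changing $z_0$ only adds a constant. We omit the indices when they play no role.

These operators map constants to constants. Indeed, the identity $\nabla\mathbf 1_\Omega=-\nu\sigma$ gives $\int(\nu_j\partial_k\phi-\nu_k\partial_j\phi)\,d\sigma=0$ for $\phi\in\mathscr C_c^\infty(\R^n)$. By truncation this extends to $\phi(y)=E(x-y)-E(\tilde x-y)$ with $x,\tilde x\in\Omega$, because $\phi=O(|y|^{1-n})$ and $\nabla\phi=O(|y|^{-n})$.

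\begin{lemma}\label{Qbmo}
For $g\in\BMO(\partial\Omega)$ and $r>0$,
\[
\osc(Qg;r)+\|\QQ g\|_{**,r}\le C\int_1^\infty\osc(g;\lambda r)\,\frac{d\lambda}{\lambda^2},\qquad C=C(n,L,\Lambda).
\]
In particular, $Q$ is bounded on $\BMO$ and preserves $\VMO$, we have $\|\QQ g\|_{**}\le C\|g\|_{\BMO}$, and $\|\QQ g\|_{**,r}\to0$ as $r\to0^+$ if $g\in\VMO$.
\end{lemma}

\begin{proof}
This is the usual argument; compare \cite[\S3]{MMMM}. Fix $z\in\partial\Omega$ and $s\le r$. We may assume that $g_{\Delta(z,2s)}=0$. The contribution of $g\mathbf 1_{\Delta(z,2s)}$ is at most $C\osc(g;Cs)$, by the $L^2$ estimates of Theorem~\ref{SIO} and the John--Nirenberg inequality. The potential of the remaining part is smooth in $B(z,s)$. There its gradient is at most
\[
C\int_{|y-z|\ge2s}\frac{|g(y)|}{|y-z|^n}\,d\sigma(y)\le\frac Cs\int_1^\infty\osc(g;\lambda s)\,\frac{d\lambda}{\lambda^2},
\]
as one sees by summing over dyadic annuli. The assertions about VMO follow by dominated convergence.
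\end{proof}

Suppose $\Omega=H_\omega$. On $L^2(\omega^\perp)$ the operator $Q^L_{jk}$ agrees, modulo constants, with a Fourier multiplier which is homogeneous of degree zero. Integrating the Fourier transform of $(\omega_j\partial_k-\omega_k\partial_j)E$ in the direction $\omega$ and using \eqref{tau}, we find that its symbol at a unit vector $\xi\perp\omega$ is
\begin{equation}\label{symbol}
-\tfrac i2\,p_{jk}\,\MM_L(\omega,\xi),\qquad\text{where }\ p_{jk}:=\omega_j\xi_k-\omega_k\xi_j,\quad \sum_{j<k}p_{jk}^2=1.
\end{equation}

To compare $\Omega$ with a half-space we use an auxiliary norm. Assume $z_0=0\in\partial\Omega$. Let $S_0:=\Delta(0,1)$ and $S_\alpha:=\Delta(0,2^\alpha)\setminus\Delta(0,2^{\alpha-1})$ for $\alpha\ge1$, and set
\[
\|g\|_{X(\partial\Omega)}:=\sum_{\alpha=0}^\infty2^{-\alpha(d+1)/2}\|g\|_{L^2(S_\alpha)}.
\]
The resulting space $X$ contains BMO, and $\|g\|_X\le C\|g\|_{L^2}$.

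\begin{lemma}\label{X}
One has $\|Qg\|_X\le C(n,L,\Lambda)\|g\|_X$. Also, there is $N=N(n)$ such that, if $T$ is a multiplier on $\R^d$ whose $M\times M$ symbol $\mathfrak s$ is smooth away from $0$ and homogeneous of degree zero, then
\begin{equation}\label{mult}
\inf_{c\in\C^M}\|TG-c\|_{X}\le C(n,M)\,\|\mathfrak s\|_{\mathscr C^N(S^{d-1})}\|G\|_{X},\qquad G\in L^2(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $g$ supported in one $S_\alpha$ with $\|g\|_{L^2}=2^{\alpha d/2}$, so that $\|g\|_X=2^{-\alpha/2}$. Then
\[
\|Qg\|_{L^2(S_\beta)}\le C\,2^{\beta d/2}\min\{1,2^{\beta-\alpha}\}.
\]
For $\beta\ge\alpha-3$ this follows from the $L^2$ bound, since the constant subtracted in \eqref{Qdef} is $O(1)$. For $\beta<\alpha-3$ it follows from $|q(x,y)-q(0,y)|\le C|x||y|^{-n}$. Summing in $\beta$ gives $\|Qg\|_X\le C2^{-\alpha/2}$.

The operator $T$ is the sum of a constant matrix and a principal value convolution whose kernel is homogeneous of degree $-d$ \cite[Chapter~III, \S3]{St}. The constant and the $\mathscr C^1(S^{d-1})$ norm of the kernel are controlled by $\|\mathfrak s\|_{\mathscr C^N}$. So the same argument proves \eqref{mult}.
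\end{proof}

Let $P$ be a noncommutative polynomial, with constant matrix coefficients, in the operators $Q^L_{jk}$ and $Q^\Delta_{jk}$; the latter act componentwise. Such an expression defines an operator on $\BMO(\partial\Omega,\C^M)$, modulo constants, for each of our domains. On $L^2(\partial H_\omega)$ it agrees modulo constants with a multiplier, whose symbol $\mathfrak s_P(\omega,\cdot)$ is computed from \eqref{symbol}.

\begin{proposition}\label{transfer}
There is $C_0=C_0(n,M,\Lambda)$, independent of $P$, such that
\[
\limsup_{\delta\to0^+}\ \sup_{\Omega\in\DD(\Lambda,\delta,\Sigma)}\|P\|_{\BMO\to\BMO}\le C_0\sup_{\omega\in\Sigma}\|\mathfrak s_P(\omega,\cdot)\|_{\mathscr C^N(S^{n-1}\cap\,\omega^\perp)}.
\]
\end{proposition}

\begin{proof}
Modulo constants, the operators commute with translations and dilations. Hence the left side is the limit of the mean oscillations of $P_mg_m$ over $B(0,1)\cap\partial\Omega_m$, for some $\Omega_m\in\DD(\Lambda,\delta_m,\Sigma)$ with $\delta_m\to0$ and $0\in\partial\Omega_m$, and some $g_m$ of BMO norm $1$ and mean zero on that ball. Here $P_m$ and $Q_m$ denote the operators on $\partial\Omega_m$, with $z_0=0$.

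Apply Corollary~\ref{seq}, using the rotated coordinates only to describe the graphs. Let $P_\infty$ and $Q_\infty$ be the operators on $\partial H_\omega=\R^d$. For $g$ defined on $\partial\Omega_m$ put
\[
J_mg(x'):=g(x',a_m(x'))\ \text{ if }x'\in F'_m,\qquad J_mg(x'):=0\ \text{ otherwise}.
\]
For large $m$, the map $J_m:X(\partial\Omega_m)\to X(\R^d)$ has norm at most $C(n)$. For sequences in $X(\R^d)$ write $G_m\sim\tilde G_m$ if $\inf_c\|G_m-\tilde G_m-c\|_X\to0$. This relation is preserved by $Q_\infty$, which is bounded on $X$ and maps constants to constants.

Call a sequence of functions $f_m$ on $\partial\Omega_m$ \emph{tame} if their BMO norms and their averages over $B(0,1)\cap\partial\Omega_m$ are bounded. By the John--Nirenberg inequality, a tame sequence satisfies
\begin{equation}\label{tame}
\|f_m\|_{L^4(B(0,2^\alpha),\sigma_m)}\le C(1+\alpha)2^{\alpha d/4},\qquad\alpha\ge0.
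\end{equation}
By Lemmas~\ref{Qbmo} and \ref{X}, the sequence $Q_mf_m$ is then tame as well. We claim that
\begin{equation}\label{claim}
J_mQ_mf_m\sim Q_\infty J_mf_m\quad\text{for every tame sequence }f_m.
\end{equation}

Fix $R>1$ and let $h_m:=f_m\mathbf 1_{F_m\cap B(0,R)}$. Corollary~\ref{seq}, \eqref{tame} and H\"older's inequality give $\limsup_m\|f_m-h_m\|_X\le CR^{-1/4}$. All operators in \eqref{claim} are uniformly bounded on $X$, and $R$ is arbitrary. So it suffices to prove \eqref{claim} with $h_m$ in place of $f_m$.

The functions $G_m:=J_mh_m$ are bounded in $L^2\cap L^4$. Let $Q^0$ be the principal value operator with kernel $q$, without the subtracted term. Then $Q_mh_m-Q_m^0h_m$ is a bounded sequence of constants, and $\mathbf 1_{\R^d\setminus F'_m}\to0$ in $X$. We may therefore replace $Q$ by $Q^0$ on both sides.

On $F_m'$, the function $J_mQ_m^0h_m$ is a difference of two terms of the form $K_{a_m}(w_mG_m)$, where $w_m$ is a component of $(1+|\nabla a_m|^2)^{1/2}J_m\nu_m$. The difference between $w_m$ and the corresponding component of $\omega$ tends to zero in $L^\infty(F'_m)$. Lemma~\ref{pert} thus gives
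\[
\big\|J_mQ_m^0h_m-\mathbf 1_{F'_m}Q_\infty^0G_m\big\|_{L^2(\R^d)}\to0 .
\]
Since $Q^0_\infty G_m$ is bounded in $L^2\cap L^4$, H\"older's inequality on each $S_\alpha$ and dominated convergence in $\alpha$ show that $\mathbf 1_{\R^d\setminus F'_m}Q^0_\infty G_m\to0$ in $X$. This proves \eqref{claim}.

By induction on the degree, $J_mP_mg_m\sim P_\infty J_mg_m$. We have $J_mg_m\in L^2$ because $F_m$ is bounded, and $\|J_mg_m\|_X\le C(n,\Lambda)$. By \eqref{mult} there are constants $c_m$, necessarily bounded, such that
\[
\limsup_m\|J_mP_mg_m-c_m\|_X\le C(n,M,\Lambda)\,\|\mathfrak s_P(\omega,\cdot)\|_{\mathscr C^N}.
\]
This controls the integral of $|P_mg_m-c_m|$ over $F_m\cap B(0,1)$. The integral over $B(0,1)\setminus F_m$ tends to zero by \eqref{tame}, and the proposition follows.
\end{proof}

\begin{proposition}\label{exist}
Suppose every $\omega\in\Sigma$ is admissible. If $\delta$ is small and $\Omega\in\DD(\Lambda,\delta,\Sigma)$, then for every $f\in\BMO$ problem \eqref{BVP} has a solution of the form in Theorem~\ref{main}(i). It satisfies $\|u\|_{**}\le C\|f\|_{\BMO}$. If $f\in\VMO$, then $\|u\|_{**,r}\to0$ as $r\to0^+$.
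\end{proposition}

\begin{proof}
The matrix $\MM_L(\omega,\xi)$ depends only on the plane spanned by $\omega$ and $\xi$. It is therefore a smooth function $\MM_L(p)$ of $p=\omega\wedge\xi=(p_{jk})_{j<k}$ on the compact manifold of unit simple $2$-vectors in $\R^{n(n-1)/2}$. It is invertible on the compact set $\{\omega\wedge\xi:\omega\in\Sigma,\ \xi\perp\omega,\ |\xi|=1\}$. Near that set, its inverse is the restriction of a function in $\mathscr C^\infty_c(\R^{n(n-1)/2},\C^{M\times M})$. Approximating this function in $\mathscr C^N$ on the closed unit ball, we obtain a matrix-valued polynomial $B$ with
\begin{equation}\label{approx}
\sup_{\omega\in\Sigma}\big\|(\MM_LB)(\omega\wedge\cdot)-I\big\|_{\mathscr C^N(S^{n-1}\cap\,\omega^\perp)}\le\frac1{4C_0}.
\end{equation}

Let $R_{jk}:=2iQ^\Delta_{jk}$. By \eqref{symbol} its symbol is $p_{jk}$. Define $B(R)$ by substituting $R_{jk}$ for $p_{jk}$, with a fixed order of the factors in each monomial, and set
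\[
\mathcal P:=2i\sum_{j<k}\QQ^L_{jk}R_{jk}B(R),\qquad P:=2i\sum_{j<k}Q^L_{jk}R_{jk}B(R).
\]
For $g\in\BMO$, the function $\mathcal Pg$ is a null-solution of $L$ with trace $Pg$. The symbol of $P$ is $\sum_{j<k}p_{jk}^2\MM_L(p)B(p)=\MM_L(p)B(p)$.

By \eqref{approx} and Proposition~\ref{transfer}, $\|P-I\|_{\BMO\to\BMO}\le1/2$ for small $\delta$. Hence $P$ is invertible on BMO modulo constants, by a Neumann series. The inverse preserves the closed subspace VMO, since $P$ does. Choose $g$ and $c\in\C^M$ with $Pg+c=f$, and take $u:=\mathcal Pg+c$. Lemma~\ref{Qbmo} gives the stated properties.
\end{proof}

\begin{remark}\label{dist}
For $n\geq3$ the Legendre--Hadamard system
\[
L=\begin{pmatrix}\Delta+\partial_1^2&\partial_1\partial_2\\0&\Delta\end{pmatrix}
\]
has no distinguished coefficient tensor. For such a tensor $(A_{rs})$, the principal value double layer, with kernel $-\sum\nu_s(y)(\partial_rE)(x-y)A_{rs}$, vanishes on every hyperplane \cite{M5}. Computing its symbol as in \eqref{tau} gives $\int_0^{2\pi}L(\zeta)^{-1}\sum A_{rs}\zeta_r\dot\zeta_s\,d\theta=0$ along every great circle $\zeta(\theta)$. The sum equals $\frac12\frac{d}{d\theta}L(\zeta)$ plus a linear function of $p=\zeta\wedge\dot\zeta$. So $\MM_L(p)^{-1}\oint L^{-1}dL$ would be linear in $p$. For $\zeta=(te_1+\sqrt{1-t^2}\,e_3)\cos\theta+e_2\sin\theta$, its upper right entry is
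\[
\sqrt{1+t^2}\int_0^{2\pi}\frac{t\cos2\theta}{1+t^2\cos^2\theta}\,d\theta=-\frac\pi2t^3+O(t^5),
\]
which is not of the form $c_1t+c_2\sqrt{1-t^2}$.
\end{remark}

\section{The Fatou theorem and uniqueness}\label{S4}

We begin with a local form of Theorem~\ref{fatou}.

\begin{lemma}\label{local}
Given $\Lambda\ge1$ and $\eta\in(0,1/2)$ there is $\delta=\delta(n,\Lambda,\eta)>0$ with the following property. Let $\Omega\in\DD(\Lambda,\delta)$, $Lu=0$ in $\Omega$, and $\|u\|_{**}<\infty$. Then each surface ball $\Delta(z,r)$ contains a set $F$ with $\sigma(F)\ge(1-\eta)\sigma(\Delta(z,r))$ such that $f:=u\nt$ exists a.e. on $F$ and
\begin{equation}\label{local-est}
\fint_F|f-u(x^*)|\,d\sigma\le C(n,L,\Lambda)\|u\|_{**,10r}
\end{equation}
for every $x^*\in\Omega$ with $|x^*-z|\le r$ and $\rho(x^*)\ge r/2$. Such points $x^*$ exist.
\end{lemma}

\begin{proof}
Normalize so that $z=0$ and $r=1$, and put $\Theta:=\|u\|_{**,10}$. After a rotation, apply Lemma~\ref{semmes} with radius $10$ and with $\eps\le1/100$ small in terms of $\eta$ and $\Lambda$. Let $F$ be the part of the resulting set that lies in $B(0,1)$.

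\emph{Step 1: a differential identity.} We use the change of variables of Dahlberg, Kenig, Ne\v cas and Stein. Let $\vartheta\geq0$ be a smooth even function supported in $B'_1$ with integral $1$, and let $\vartheta_t:=t^{-d}\vartheta(\cdot/t)$ and $a_t:=\vartheta_t*a$. For $|x'|<2$ and $0<t\le1$ put $\gamma(x',t):=(x',t+a_t(x'))$. Since $|a_t-a|\le\eps t$, the ball $B(\gamma(x',t),t/2)$ lies in $\Omega\cap B(0,10)$. On this ball $\rho\ge t/4$, and the height above the graph of $a$ is comparable to $t$. Interior estimates and Fubini's theorem give
\begin{equation}\label{whitney}
\sum_{k=1}^3\int_0^1\!\!\int_{B'_2}t^{2k-1}|(\nabla^ku)\circ\gamma|^2\,dx'dt\le C\Theta^2.
\end{equation}

Let $U:=u\circ\gamma$, $V:=(\nabla u)\circ\gamma$, $W:=(\partial_n^2u)\circ\gamma$ and $\mathbf n:=(-\nabla a_t,1)$. For $j,k<n$ the chain rule gives
\[
(\partial_j\partial_nu)\circ\gamma=\mathbf n_jW+\partial_jV_n,\qquad
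(\partial_j\partial_ku)\circ\gamma=\mathbf n_j\mathbf n_kW+\mathbf n_j\partial_kV_n+\partial_jV_k .
\]
Since $Lu=0$ and $L(\mathbf n)$ is invertible, $W=\sum_{j<n}C_j(\nabla a_t)\partial_jV$ for some smooth matrix functions $C_j$. Take $\chi\in\mathscr C_c^\infty(B'_2)$ equal to $1$ on $B'_1$, and put $H_j:=\chi\,C_j(\nabla a_t)V$. We have $\partial_tU=(1+\partial_ta_t)V_n$ and $\partial_tV_n=(1+\partial_ta_t)W$. Therefore, on $B'_1\times(0,1)$,
\begin{equation}\label{ident}
\begin{gathered}
\partial_t(U-tV_n)=-t\dv_{x'}H+\mathcal E,\\
\text{where }\ \mathcal E:=(\partial_ta_t)(V_n-tW)+t\sum_{j<n}\partial_j\big[C_j(\nabla a_t)\big]V .
\end{gathered}
\end{equation}

\emph{Step 2: estimates.} Both $\partial_ta_t$ and $t\nabla^2a_t$ are convolutions of $\nabla a$ with dilates of test functions of mean zero supported in $B'_1$. By Plancherel's theorem,
\[
\int_0^1\!\!\int_{B'_1}\big(|\partial_ta_t|^2+t^2|\nabla^2a_t|^2\big)\frac{dx'dt}t\le C\int_{B_2'}|\nabla a|^2\,dx'\le C.
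\]
With \eqref{whitney} and the Cauchy--Schwarz inequality, this gives $\|\mathcal E\|_{L^1(B'_1\times(0,1))}\le C\Theta$.

Next, $t^{k-1}|\nabla^ka_t|\le C$ for $1\le k\le3$. So \eqref{whitney} also shows that $\|Z\|_{L^2(\R^d)}\le C\Theta$, where
\[
Z(\xi)^2:=\int_0^1(1+t|\xi|)^4|\widehat H(\xi,t)|^2\,t\,dt .
\]
For an interval $I\subset(0,1)$,
\[
\int_It|\xi||\widehat H(\xi,t)|\,dt\le Z(\xi)\Big(\int_I\frac{t|\xi|^2\,dt}{(1+t|\xi|)^4}\Big)^{1/2}.
\]
Hence $Y_s:=\int_s^1t\dv_{x'}H\,dt$ converges in $L^2(\R^d)$, as $s\to0^+$, to a function $Y_0$ with $\|Y_0\|_{L^2}\le C\Theta$. Moreover,
\[
|\widehat{Y_s}-\widehat{Y_0}|\le CZ\min\{1,s|\xi|\},\qquad|\widehat{Y_s}|\le CZ\min\{1,(s|\xi|)^{-1}\}.
\]
It follows that $|\widehat{Y_s}(\xi)-\widehat\vartheta(s\xi)\widehat{Y_0}(\xi)|\le CZ(\xi)\min\{s|\xi|,(s|\xi|)^{-1}\}$. Together with \eqref{whitney}, this shows that for a.e. $x'\in B'_1$
\begin{equation}\label{ae}
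\int_0^1\Big(|Y_s(x')-\vartheta_s*Y_0(x')|^2+|sV_n(x',s)|^2\Big)\frac{ds}s<\infty .
\end{equation}

\emph{Step 3: limits along a sequence.} Define
\[
f_0:=U(\cdot,1)-V_n(\cdot,1)+Y_0-\int_0^1\mathcal E(\cdot,t)\,dt\quad\text{on }B'_1 .
\]
For a.e. $x'$ we have $\vartheta_s*Y_0(x')\to Y_0(x')$, and there are $s_l\in[2^{-l},2^{1-l}]$ along which the bracket in \eqref{ae} tends to zero. Integrating \eqref{ident} from $s_l$ to $1$, we get
\begin{equation}\label{lacunary}
u(\gamma(x',s_l))\to f_0(x')\quad\text{as }l\to\infty.
\end{equation}

By Lemma~\ref{semmes}(2), the convex set $\{|x'|\le1,\ 2/5\le x_n\le2\}$ lies in $\Omega$ at distance at least $1/4$ from $\partial\Omega$. It contains $\gamma(x',1)$ for $|x'|<1$, as well as every point $x^*$ as in the statement; one such point is $\frac34e_n$. On this set $|\nabla u|\le C\Theta$. Step 2 therefore gives $\|f_0-u(x^*)\|_{L^1(B'_1)}\le C\Theta$.

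\emph{Step 4: nontangential limits.} It remains to show that $u$ has nontangential limit $f_0(x')$ at a.e. $x=(x',a(x'))\in F$. By Fubini's theorem and $\|u\|_{**}<\infty$, for a.e. $x\in\partial\Omega$ the integral of $|\nabla u|^2\rho^{2-n}$ over $\Gamma_\kappa(x)\cap B(x,1)$ is finite for every $\kappa$. By interior estimates, $\rho|\nabla u|\to0$ nontangentially at such $x$. Assume also that $x\in F$ is a Lebesgue point of $\nu$ with $|\nu(x)|=1$, and that \eqref{lacunary} holds.

Let $y_m\to x$ within some $\Gamma_\kappa(x)$. Among the points $\gamma(x',s_l)$, choose $\tilde y_m$ with $|\tilde y_m-x|$ comparable to $|y_m-x|$. Lemma~\ref{compact} applies to the domains $(\Omega-x)/|y_m-x|$. The rescaled points $y_m,\tilde y_m$ are bounded and stay away from the boundary, so for large $m$ they lie in a fixed compact convex subset of $H_{\nu(x)}$. Hence $\rho$ is comparable to $|y_m-x|$ on the segment $[y_m,\tilde y_m]$, and these segments lie in a fixed $\Gamma_{\kappa'}(x)$. Thus $u(y_m)-u(\tilde y_m)\to0$, and $u(y_m)\to f_0(x')$.
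\end{proof}

\begin{proof}[Proof of Theorem~\ref{fatou}]
Apply Lemma~\ref{local} with $\eta=\eta_0/2$, where $\eta_0<1$ is as in \eqref{JS}. The set where the trace fails to exist occupies at most a fraction $\eta$ of every surface ball, so it is null. By \eqref{local-est} and Chebyshev's inequality, \eqref{JS} holds on each ball of radius $s$ with $\lambda=C\|u\|_{**,10s}$. The John--Str\"omberg lemma gives the first estimate in \eqref{fatou-est}. For the second, given $x^*\in\Omega$, use \eqref{local-est} with $r=\rho(x^*)$ and $z$ a nearest boundary point.
\end{proof}

Theorem~\ref{fatou} reduces uniqueness to the case of bounded solutions. We treat these by comparison with a half-space. Let $L^\top:=\sum A_{rs}^\top\partial_r\partial_s$, so that $\MM_{L^\top}=\MM_L^\top$. For $\xi\in\R^d\setminus\{0\}$ and $t\in\R$ let
\begin{equation}\label{G}
G(\xi,t):=\frac1{2\pi}\int_\R e^{it\tau}L(\xi,\tau)^{-1}d\tau .
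\end{equation}
This function and all its $\xi$-derivatives are continuous. By \eqref{tau}, $e_n$ is admissible exactly when $G(\xi,0)$ is invertible for all $\xi\ne0$.

\begin{lemma}\label{liouville}
Suppose $e_n$ is admissible. Let $u\in L^\infty(\R^n_+,\C^M)$ satisfy $\int_{\R^n_+}u\cdot L^\top\phi\,dx=0$ for every $\phi\in\mathscr C_c^\infty(\R^n,\C^M)$ that vanishes on $\{x_n=0\}$. Then $u=0$.
\end{lemma}

\begin{proof}
Extend $u$ by zero. The hypothesis gives $x_nLu=0$ in $\R^n$. So $Lu=h\otimes\delta_0$, where $h$ is a tempered distribution on $\R^d$ and $\delta_0$ is the Dirac mass in $x_n$.

Let $\widehat\psi\in\mathscr C_c^\infty(\R^d\setminus\{0\})$, and let $v$ be the convolution of $u$ with $\psi$ in the variable $x'$. Then $-L(\xi,\tau)\widehat v=\widehat\psi\,\widehat h$, and we may divide by $L(\xi,\tau)$ on the support of $\widehat v$. The Fourier transform of $v$ in $x'$ is therefore $-G(\xi,x_n)\widehat\psi\,\widehat h$. It is continuous in $x_n$ and vanishes for $x_n<0$, so $G(\xi,0)\widehat\psi\,\widehat h=0$. By admissibility $\widehat\psi\,\widehat h=0$, and hence $v=0$.

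Thus $\widehat u$ is supported in $\{\xi=0\}$. Being bounded, $u$ is independent of $x'$. Now $Lu=0$ in $\R^n_+$ and boundedness force $u=c\,\mathbf 1_{x_n>0}$. Finally $0=x_nLu=-L(e_n)c\,\delta_0$, so $c=0$.
\end{proof}

\begin{proposition}\label{unique}
Suppose every $\omega\in\Sigma$ is admissible. If $\delta$ is small and $\Omega\in\DD(\Lambda,\delta,\Sigma)$, then every bounded null-solution of $L$ in $\Omega$ whose nontangential trace vanishes a.e. is identically zero.
\end{proposition}

\begin{proof}
Otherwise there are $\delta_m\to0$, domains $\Omega_m\in\DD(\Lambda,\delta_m,\Sigma)$, and such solutions $u_m$ with $\sup|u_m|=1$. Choose $x^m\in\Omega_m$ with $|u_m(x^m)|\ge1/2$. After a translation and a dilation, $0\in\partial\Omega_m$ and $|x^m|=\dist(x^m,\partial\Omega_m)=1$.

Apply Corollary~\ref{seq}, and write $L$ in the new coordinates, in which $e_n$ is admissible. By Lemma~\ref{compact}, $x^m\to e_n$. Along a subsequence, $u_m$ converges locally uniformly in $\R^n_+$ to a function $u$ with $|u|\le1$ and $|u(e_n)|\ge1/2$. We obtain a contradiction by showing that $u$ satisfies the hypothesis of Lemma~\ref{liouville}. Fix $\phi$ as in that lemma.

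\emph{Step 1: correcting the test function.} For $h\in L^2(\R^d,\C^M)$ and $x\in D_m$ let
\[
w(x):=\int_{\R^d}\Big[E^{L^\top}\big(x-(y',a_m(y'))\big)-E^{L^\top}\big(e_n-(y',a_m(y'))\big)\Big]h(y')\,dy'.
\]
Then $L^\top w=0$ in $D_m$. By Theorem~\ref{SIO}, the function $\NN(x'):=\sup_{t>0}|\nabla w(x',a_m(x')+t)|$ satisfies $\|\NN\|_{L^2}\le C\|h\|_{L^2}$. So $w^t(x'):=w(x',a_m(x')+t)$ has a limit $w^0$ as $t\to0^+$, with $|w^t-w^0|\le t\NN$.

Tangential derivatives have no jump. Hence $\nabla w^t$ converges in $L^2$ to $\nabla w^0=T_mh$, where
\[
(T_mh)_j:=K^j_{a_m}h+(\partial_ja_m)K^n_{a_m}h,\qquad 1\le j\le d,
\]
and $K^j$ is associated with the kernel $\partial_jE^{L^\top}$. Thus $T_m$ maps $L^2$ into the closed subspace $\mathcal Y$ of curl-free fields in $L^2$. By Lemma~\ref{pert}, $T_m$ converges in norm to the multiplier with symbol $\big(-i\xi_jG(\xi,0)^\top\big)_{j\le d}$. By admissibility this multiplier is an isomorphism onto $\mathcal Y$. So for large $m$ the maps $T_m:L^2\to\mathcal Y$ have uniformly bounded inverses.

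The functions $b_m(x'):=\phi(x',a_m(x'))$ are supported in a fixed compact set and tend to zero in $W^{1,\infty}$, because $\phi(x',0)=0$. Take $h:=T_m^{-1}\nabla b_m$ and add a suitable constant to $w$. We obtain null-solutions $w_m$ of $L^\top$ in $D_m$, with maximal functions $\NN_m$, such that
\[
w_m^0=b_m,\qquad\|\NN_m\|_{L^2}\to0 .
\]

\emph{Step 2: Green's formula.} Choose $R>2$ and $\chi\in\mathscr C_c^\infty(B(0,R))$ equal to $1$ near the support of $\phi$, and set $\psi_m:=\chi(\phi-w_m)$. Take $m$ so large that $D_m\cap B(0,4R)\subset\Omega_m$. At the point $(x',a_m(x')+t)$, with $|x'|<R$ and $0<t<1$, we have
\[
t^{-1}|\psi_m|+|\nabla\psi_m|\le C(1+\NN_m(x')),\qquad|u_m|+t|\nabla u_m|\le C.
\]
Green's formula in $D_m+te_n$ gives
\[
\Big|\int_{D_m+te_n}u_m\cdot L^\top\psi_m\,dx\Big|\le C\int_{B'_R}\big(|u_m|+t|\nabla u_m|\big)(x',a_m(x')+t)\,\big(1+\NN_m(x')\big)\,dx'.
\]
For a.e. $x'\in F'_m\cap B'_R$ the first factor on the right tends to zero with $t$, by the vanishing of the trace and interior estimates. Also, $L^\top\psi_m=L^\top\phi-[L^\top,\chi]w_m$, and
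\[
\big\|[L^\top,\chi]w_m\big\|_{L^1(D_m)}\le C\int_{B'_R}(|b_m|+\NN_m)\,dx'.
\]
Letting $t\to0^+$, we conclude that
\[
\Big|\int_{D_m}u_m\cdot L^\top\phi\,dx\Big|\le C|B'_R\setminus F'_m|+C\int_{B'_R}(|b_m|+\NN_m)\,dx'.
\]
As $m\to\infty$ the right side tends to zero, while the integral on the left tends to $\int_{\R^n_+}u\cdot L^\top\phi\,dx$.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{weld}, and \ref{lame}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a). Proposition~\ref{exist} gives existence, property (i), the upper bound in (ii), and the direct implication in (iii). The difference of two solutions is bounded by Theorem~\ref{fatou}, and so it vanishes by Proposition~\ref{unique}. This proves (c). The lower bound in (ii), the converse in (iii), and (iv) follow from \eqref{fatou-est}.

Condition (c) implies (b), since $H_\omega\in\DD(\Lambda,\delta,\Sigma)$ for $\omega\in\Sigma$, all $\delta>0$, and $\Lambda$ large.

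Finally, suppose some $\omega\in\Sigma$ is not admissible, and rotate so that $\omega=-e_n$. There are $\xi\ne0$ and $\eta\in\C^M\setminus\{0\}$ with $G(\xi,0)\eta=0$. The function $U(x):=e^{ix'\cdot\xi}G(\xi,x_n)\eta$ is continuous and vanishes on $\{x_n=0\}$. It satisfies $LU=-e^{ix'\cdot\xi}\eta\otimes\delta_0$, so $U\not\equiv0$. Evaluating \eqref{G} by residues gives $|\nabla U|\le Ce^{-c|x_n|}$ for $x_n\neq0$. Since $L$ is invariant under $x\mapsto-x$, one of $U(x)$ and $U(-x)$ is a nonzero solution of \eqref{BVP} in $\R^n_+$ with $f=0$. Thus (b) implies (a).
\end{proof}

The first counterexample relies on the following result.

\begin{theorem}[Bishop \cite{Bi}]\label{bishop}
There is a quasicircle $\Gamma\subset\C$ of Hausdorff dimension greater than $1$ such that the harmonic measures $\omega_+,\omega_-$ of its two complementary components satisfy $C^{-1}\omega_+\le\omega_-\le C\omega_+$.
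\end{theorem}

\begin{proof}[Proof of Theorem~\ref{weld}]
We have ${\rm Re}\,L(\xi)=|\xi|^2$, so \eqref{LH} holds. It suffices to treat $n=2$, because all the conclusions persist when $u$ is extended to be independent of $x_2,\dots,x_{n-1}$. We denote points of $\R^2$ by $(x,y)$.

\emph{Step 1: the graph.} Let $\Gamma$ be as in Theorem~\ref{bishop}. Let $W_\pm$ be conformal maps of the upper and lower half-planes $\C_\pm$ onto the two components of $\widehat\C\setminus\Gamma$. Extend them homeomorphically to the closures, and normalize them by $W_+(\infty)=W_-(\infty)$. Then $h:=W_-^{-1}\circ W_+$ is an increasing homeomorphism of $\R$.

By Theorem~\ref{bishop} and Harnack's inequality, $I$ and $h(I)$ have comparable measure with respect to $dx/(1+x^2)$, for every interval $I$. Taking half-lines shows that $1+|h(x)|$ is comparable to $1+|x|$. Taking short intervals then shows that $h$ is bi-Lipschitz. Put
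\[
\Omega:=\{y>h(x)\}=\{x<h^{-1}(y)\}.
\]

\emph{Step 2: two complex structures.} Write $b=(1-\eps^2)/\eps$ with $\eps\in(0,1)$, so that $\eps\to0$ as $b\to\infty$. Then
\begin{equation}\label{factor}
-i\eps L=(\partial_y-i\eps\partial_x)(\partial_x-i\eps\partial_y).
\end{equation}
The first factor annihilates holomorphic functions of $\zeta_+:=x+i\eps y$, and the second annihilates those of $\zeta_-:=y+i\eps x$. The linear maps $\zeta_\pm$ send $\Omega$ onto the Lipschitz graph domains
\[
\Omega_+:=\{{\rm Im}\,\zeta>\eps h({\rm Re}\,\zeta)\},\qquad\Omega_-:=\{{\rm Im}\,\zeta<\eps h^{-1}({\rm Re}\,\zeta)\}.
\]
The shears $s_+(\zeta):=\zeta-i\eps h({\rm Re}\,\zeta)$ and $s_-(\zeta):=\zeta-i\eps h^{-1}({\rm Re}\,\zeta)$ map $\Omega_\pm$ onto $\C_\pm$. They are $K$-quasiconformal with $K=1+O(\eps)$. At a boundary point $(x,h(x))$ we have
\begin{equation}\label{match}
W_+(s_+(\zeta_+))=W_+(x)=W_-(h(x))=W_-(s_-(\zeta_-)).
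\end{equation}

By the measurable Riemann mapping theorem \cite{AIM}, there is a $K$-quasiconformal map $\Psi$ of $\widehat\C$, fixing $\infty$, whose Beltrami coefficient equals that of $(W_\pm\circ s_\pm)^{-1}$ on the respective components of $\widehat\C\setminus\Gamma$. Both maps $\Psi\circ W_\pm\circ s_\pm$ are then conformal. Since $\Psi^{-1}$ is locally H\"older continuous of order $1/K$, we have $\dim\Psi(\Gamma)\ge K^{-1}\dim\Gamma>1$ once $b\geq b_0$.

\emph{Step 3: the solution.} By Frostman's lemma, $\Psi(\Gamma)$ carries a probability measure $\mu$ with $\mu(B(\zeta,r))\le Cr^\alpha$ for some $\alpha>1$. Its Cauchy transform $\Phi(\zeta):=\int(\zeta-w)^{-1}d\mu(w)$ is therefore continuous on $\widehat\C$. It is holomorphic off $\Psi(\Gamma)$, and it is nonconstant because $\zeta\Phi(\zeta)\to1$ at infinity. The functions $f_\pm:=\Phi\circ\Psi\circ W_\pm\circ s_\pm$ are bounded and holomorphic in $\Omega_\pm$, and continuous up to the boundary. Set
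\[
u(x,y):=f_+(x+i\eps y)-f_-(y+i\eps x).
\]
Then $u$ is bounded and continuous on $\overline\Omega$. It satisfies $Lu=0$ by \eqref{factor}, and it vanishes on $\partial\Omega$ by \eqref{match}. Bounded harmonic functions in a Lipschitz graph domain satisfy the Carleson measure condition \cite{Da}, and this condition is invariant under invertible linear changes of variables. Hence $\|u\|_{**}<\infty$.

If $u\equiv0$, then $f_+\circ\zeta_+=f_-\circ\zeta_-$ is annihilated by both factors in \eqref{factor}. These are linearly independent, so the function is constant. Then $\Phi$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lame}]
It suffices to treat $n=4$. For $n>4$, extend the solution to be independent of $x_4,\dots,x_{n-1}$, with zero components in those directions.

Write $r:=|x'|$, $z:=x_4$, and $\zeta:=z+ir=|x|e^{i\theta}$ with $0\le\theta<\pi$, so that $\Omega=\{\theta<3\pi/4\}$. We have $\mu^{-1}L=\Delta+k\nabla\dv$, where
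\[
k=-\frac{3\pi+2}{3\pi+3}.\qquad\text{Put }\ \gamma:=\frac12+\frac1k,\quad\text{so that }\ \gamma+1=\frac{3\pi}{6\pi+4}.
\]
On functions of $(r,z)$ the Laplacian of $\R^4$ is $g\mapsto r^{-1}(\partial_r^2+\partial_z^2)(rg)$. Hence
\[
h_s:=r^{-1}\,{\rm Im}\,\zeta^{s+1},\qquad s\in\R,
\]
is harmonic and homogeneous of degree $s$. It is jointly smooth in $(s,x)$ away from the half-axis $\{r=0,\ z\le0\}$, because ${\rm Im}\,\zeta^{s+1}$ is odd and analytic in $r$ when $z>0$.

Following the Papkovich--Neuber representation, set
\[
U_s:=\nabla(\gamma h_{s+1}+zh_s)-(2\gamma+1)h_se_4 .
\]
Then $\Delta U_s=2\nabla\partial_zh_s$ and $\dv U_s=(1-2\gamma)\partial_zh_s$. Since $2+k(1-2\gamma)=0$, we get $LU_s=0$. From $h_0=1$ and $h_1=2z$ we see that $U_0=0$. Therefore $V_s:=U_s/s$ extends smoothly to $s=0$, and each $V_s$ is an axisymmetric null-solution which is homogeneous of degree $s$.

Differentiating in $s$ at $s=0$ gives
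\[
\partial_s(\gamma h_{s+1}+zh_s)\big|_{s=0}=(2\gamma+1)z\log|x|+\Big((\gamma+1)\frac{z^2}r-\gamma r\Big)\theta .
\]
The component of $V_0$ in the direction $(x'/r,0)$ is the $r$-derivative of this expression. Since $\partial_r\theta=z/|x|^2$, it equals
\begin{equation}\label{radial}
\theta-(\gamma+1)\,\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}.
\end{equation}
At $\theta=3\pi/4$ this is $\frac{3\pi}4-(\gamma+1)\big(\frac{3\pi}2+1\big)=0$. At $\theta=\pi/2$ it is $-\gamma\pi/2\ne0$. The only other component of $V_0$ is along $e_4$, and it depends only on $\theta$. So $V_0=\beta e_4$ on $\partial\Omega\setminus\{0\}$ for some constant $\beta$. Define
\[
u_s:=V_s-\tfrac\beta2\nabla h_{s+1}.
\]
These are again null-solutions, homogeneous of degree $s$ and smooth in $(s,x)$ on $\R\times(\overline\Omega\setminus\{0\})$.

The function $u_0=V_0-\beta e_4$ is bounded and vanishes on $\partial\Omega\setminus\{0\}$. It is not identically zero, by \eqref{radial}. Since $\rho(x)\le|x|$, we have $|\nabla u_0|^2\rho\le C|x|^{-1}$, and the integral of $|x|^{-1}$ over any ball of radius $R$ in $\R^4$ is at most $CR^3$. Thus $\|u_0\|_{**}<\infty$, which proves the first assertion.

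For small $s>0$, the null-solution $v_s:=u_s-u_{2s}$ belongs to $\mathscr C^0(\overline O)\cap W^{1,2}(O)$. By homogeneity and smoothness in $s$,
\[
v_s(x)=\big(|x|^s-|x|^{2s}\big)u_0(x)+O(s)\quad\text{uniformly on }\overline O\setminus\{0\}.
\]
The first term vanishes on $\partial O\setminus\{0\}$, and $|x|^s-|x|^{2s}$ attains its maximum $1/4$ where $|x|^s=1/2$. Hence, as $s\to0^+$, we have $\sup_{\partial O}|v_s|\to0$, while $\sup_O|v_s|\to\frac14\sup_\Omega|u_0|>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMM} A.~Andrade, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{The solution to Agmon's conjecture for the polylaplacian}, arXiv:2609.25401.

\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem{Ba} A.~Barton, \emph{The Dirichlet problem with BMO boundary data and almost-real coefficients}, Rev. Mat. Iberoam. 31 (2015), 713--752.

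\bibitem{Bi} C.\,J.~Bishop, \emph{A counterexample in conformal welding concerning Hausdorff dimension}, Michigan Math. J. 35 (1988), 151--159.

\bibitem{Cao} M.~Cao, \emph{The CMO-Dirichlet problem for elliptic systems in the upper half-space}, arXiv:2206.00318.

\bibitem{CMM} R.\,R.~Coifman, A.~McIntosh, and Y.~Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982), 361--387.

\bibitem{Da} B.\,E.\,J.~Dahlberg, \emph{Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math. 67 (1980), 297--314.

\bibitem{DK} B.\,E.\,J.~Dahlberg and C.\,E.~Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, in Analysis and Partial Differential Equations, Dekker, 1990, 621--634.

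\bibitem{Dav} G.~David, \emph{Wavelets and Singular Integrals on Curves and Surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem{DHM} M.~Dindo\v s, S.~Hwang, and M.~Mitrea, \emph{The $L^p$ Dirichlet boundary problem for second order elliptic systems with rough coefficients}, Trans. Amer. Math. Soc. 374 (2021), 3659--3701.

\bibitem{FJN} E.\,B.~Fabes, R.\,L.~Johnson, and U.~Neri, \emph{Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$}, Indiana Univ. Math. J. 25 (1976), 159--170.

\bibitem{FN} E.\,B.~Fabes and U.~Neri, \emph{Dirichlet problem in Lipschitz domains with BMO data}, Proc. Amer. Math. Soc. 78 (1980), 33--39.

\bibitem{Fe} C.~Fefferman, \emph{Characterizations of bounded mean oscillation}, Bull. Amer. Math. Soc. 77 (1971), 587--588.

\bibitem{HMMM} S.~Hofmann, D.~Mitrea, M.~Mitrea, and A.\,J.~Morris, \emph{$L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets}, Mem. Amer. Math. Soc. 245 (2017), no.~1159.

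\bibitem{HMT} S.~Hofmann, M.~Mitrea, and M.~Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010), 2567--2865.

\bibitem{Lo} Ya.\,B.~Lopatinski\u{\i}, \emph{On a method of reducing boundary problems for a system of differential equations of elliptic type to regular integral equations}, Ukrain. Mat. Zh. 5 (1953), 123--151.

\bibitem{M5} J.\,J.~Mar\'{\i}n, J.\,M.~Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{Singular Integral Operators, Quantitative Flatness, and Boundary Problems}, Birkh\"auser, 2022.

\bibitem{MMMM} J.\,M.~Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{The BMO-Dirichlet problem for elliptic systems in the upper half-space and quantitative characterizations of VMO}, Anal. PDE 12 (2019), 605--720.

\bibitem{Survey} J.\,M.~Martell, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{Fatou-type theorems and boundary value problems for elliptic systems in the upper half-space}, arXiv:1902.07907.

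\bibitem{MNP} V.\,G.~Maz'ya, S.\,A.~Nazarov, and B.\,A.~Plamenevski\u{\i}, \emph{Absence of De Giorgi-type theorems for strongly elliptic equations with complex coefficients}, J. Soviet Math. 28 (1985), 726--734.

\bibitem{DM} D.~Mitrea, \emph{Distributions, Partial Differential Equations, and Harmonic Analysis}, Springer, 2013.

\bibitem{MMM19} D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{The Dirichlet problem with VMO data in upper-graph Lipschitz domains}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. 30 (2019), 701--732.

\bibitem{GHA} D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{Geometric Harmonic Analysis V}, Springer, 2023.

\bibitem{PV} J.~Pipher and G.~Verchota, \emph{A maximum principle for biharmonic functions in Lipschitz and $C^1$ domains}, Comment. Math. Helv. 68 (1993), 385--414.

\bibitem{Se} S.~Semmes, \emph{Chord-arc surfaces with small constant, I}, Adv. Math. 85 (1991), 198--223.

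\bibitem{Sh} Z.~Shen, \emph{Necessary and sufficient conditions for the solvability of the $L^p$ Dirichlet problem on Lipschitz domains}, Math. Ann. 336 (2006), 697--725.

\bibitem{St} E.\,M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
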